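# Linear Bandits Are as Easy as Linear Optimization: Near-Minimax Regret by Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a polynomial-time algorithm for adversarial linear bandits over any compact action set $\mathcal A\subset\mathbb R^d$, accessed only through a linear optimization oracle. With high probability, against an adaptive adversary, its regret is
$$\widetilde O\Big(\sqrt{dT\min\{d,\log|\mathcal A|\}}\Big).$$
This is minimax optimal up to logarithmic factors. It improves the best general polynomial-time high-probability bound, $\widetilde O(d^2\sqrt T)$, due to Zimmert and Lattimore. Up to logarithmic factors, it also answers the question of Maiti et al. on efficient minimax algorithms for arbitrary combinatorial sets. Like the no-regret learners of Beaglehole et al., our algorithm relies on sampling. The main new ingredient is a linear confidence bonus whose validity for all actions can be certified by sampling.

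## 1. Introduction

### The problem

Let $\mathcal A\subset\mathbb R^d$ be nonempty and compact, with $N=|\mathcal A|\le\infty$. The learner has an oracle $\mathsf O(u)\in\arg\max_{a\in\mathcal A}\langle u,a\rangle$. Each round $t=1,\dots,T$ proceeds as follows.

1. The learner chooses a distribution $p_t$ on $\mathcal A$.
2. The adversary, knowing $p_t$ and the entire past, chooses $r_t$ with $|\langle r_t,a\rangle|\le1$ for all $a\in\mathcal A$.
3. The learner draws $a_t\sim p_t$ and observes only a number $y_t\in[-1,1]$ with conditional mean $\langle r_t,a_t\rangle$.

The usual noiseless model has $y_t=\langle r_t,a_t\rangle$. The regret is
$$\mathrm{Reg}_T=\max_{a\in\mathcal A}\sum_{t=1}^T\langle r_t,a-a_t\rangle .$$
The weaker *pseudo-regret* takes the expectation inside the maximum. Running time counts oracle calls, real arithmetic operations, and uniform and Gaussian draws.

### Previous results

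| Source | Action sets | Regret, up to logarithms | Polynomial time | High probability, adaptive |
|---|---|---|---|---|
| Bubeck, Cesa-Bianchi, Kakade [7] | finite | $\sqrt{dT\log N}$ | no | no |
| Zimmert, Lattimore [18] | all | $\sqrt{dT\min\{d,\log N\}}$ | no | yes |
| Hazan, Karnin [11]; Ito et al. [12] | all | $d\sqrt T$ | yes | no |
| Lee, Luo, Wei, Zhang [14] | convex | $d^{7/2}\sqrt T$ | yes | yes |
| Zimmert, Lattimore [18] | convex | $d^2\sqrt T$ | yes | yes |
| Maiti et al. [15] | paths in a DAG | $\sqrt{dT\log N}$ | yes | yes |
| **This paper** | **all** | $\sqrt{dT\min\{d,\log N\}}$ | **yes** | **yes** |

Recent papers obtain optimal or near-optimal bounds for two more specific sets, the $m$-sets [19] and the Euclidean ball [20]. Wei [16] gives a simple perturbation algorithm for general sets with pseudo-regret $\widetilde O(d^{5/4}\sqrt T)$, or $\widetilde O(d\sqrt T)$ if an optimal design is supplied. Banihashem and Hajiaghayi [4] obtain an oracle-efficient near-optimal rate for a different problem, contextual bandits with i.i.d. contexts and oblivious losses.

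The known worst-case lower bounds include $\Omega(d\sqrt T)$ [9] and, already for paths in a DAG, $\Omega(\sqrt{dT\log N/\log d})$ [15].

Efficient algorithms for combinatorial bandits [8] have largely been developed one family at a time. Maiti et al. [15, Section 5] ask whether an efficient algorithm achieves $O(\sqrt{dT\log N})$ with high probability for every $\mathcal A\subseteq\{0,1\}^d$. To my knowledge, no general oracle-efficient algorithm was known to achieve $\widetilde O(\sqrt{dT\log N})$ even in pseudo-regret.

### The new result

**Theorem 1.** Let $T\ge2$ and $0<\delta\le1/2$, and put
$$B=\sqrt{dT\ln T\,\big(\min\{d,\ln N\}+\ln(T/\delta)\big)} .$$
There are algorithms, given only $d,T,\delta$ and $\mathsf O$, with the following guarantees. Each regret bound holds with probability at least $1-\delta$ against every adaptive adversary.

- **(a)** $\mathrm{Reg}_T=O(B)$, in time $\mathrm{poly}(d,T,1/\delta)$.
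- **(b)** $\mathrm{Reg}_T=O(B\ln(T/\delta))$, in time $\mathrm{poly}(d,T)$.

The constants are absolute, and neither algorithm needs to know $N$.

The theorem applies to matroid bases, common bases of two matroids, perfect matchings in general graphs, and every other family with efficient linear optimization. For perfect matchings on $v$ vertices it gives $\widetilde O(v^{3/2}\sqrt T)$, whereas the $d^2\sqrt T$ rate gives $\widetilde O(v^4\sqrt T)$. Some optimization assumption is necessary, since a no-regret learner facing a constant reward vector finds an approximate maximizer.

Logarithmic factors remain between Theorem 1 and the exact rate asked for in [15]. The polynomials in the running time are large, and I make no claim of practicality.

### The approach

Beaglehole, Hopkins, Kane, Liu and Lovett [5] observed that, for linear rewards, exponential weights is described by one vector in $\mathbb R^d$, an *external field*. The learner therefore needs only approximate samples under that field, and never the weights themselves. Their results assume full feedback and use a separate sampler for each family of action sets.

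Optimal high-probability bandit algorithms involve three computations that range over all actions: the weights, an optimal exploration design, and a confidence bonus for each action. We handle all three with external fields and sampling.

- **Weights.** An optimization oracle does not in general provide a Gibbs sampler. We instead sample the best action under a Gaussian random field, $\mathsf O(\theta+U)$.
- **Bonus.** The usual bonus is quadratic in the action, so it is not an external field. We extract a *linear* bonus $b$ from the optimality conditions of a design problem (Lemma 2).
- **Design.** Checking those conditions on all actions requires maximizing a convex quadratic. We check them only on samples from a second random field (Lemma 3). This weaker certificate still controls the estimation error of all actions simultaneously (Lemma 4).

Several ingredients come from other work. Gaussian smoothing as a potential is from [1]. Growing the perturbation covariance with the estimator's variance, and bounding the cost by a log-determinant, appears in [16]. Linear bonuses appear in [2, 18], and experimental design through Gaussian widths appears in [13]. We also use a Blackwell-type potential as in [10] and the classical vertex-direction design iteration [17].

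## 2. Normalization and parameters

Append a coordinate equal to $1$ to every action and pass to the linear span, of dimension $n\le d+1$. The span can be found with $O(d^2)$ oracle calls: repeatedly optimize, with both signs, along a basis of the orthogonal complement of the actions found so far.

Awerbuch and Kleinberg [3] compute, in oracle-polynomial time, $n$ actions such that every action is a linear combination of them with coefficients in $[-2,2]$. Use these actions as the basis. Then
$$e_1,\dots,e_n\in\mathcal A,\qquad \|a\|\le2\sqrt n\quad\text{and}\quad\langle\mathbf 1,a\rangle=1\quad\text{for all }a\in\mathcal A .$$
Here $\mathbf 1$ is the all-ones vector. Let $p_0$ be uniform on $e_1,\dots,e_n$. Define
$$h(u)=\max_{a\in\mathcal A}\langle u,a\rangle,\qquad k=\min\{n,\ln N\},\qquad \|v\|_A^2=v^\top Av .$$

We may assume that $T$ exceeds a large absolute constant, that $n\le T$, and that $\ln(T/\delta)\le T$. Otherwise the trivial regret bound $2T$ is already $O(B)$. Set
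$$\gamma=1/T,\qquad \varepsilon=\delta^2T^{-10},\qquad \ell=\ln(1/\varepsilon),\qquad G=128 .$$
Thus $\ell=\Theta(\ln(T/\delta))$ and $\ell\le10T$. The two versions of the algorithm differ only in two parameters:
$$\text{(a)}\quad \Gamma=G,\ \ M=\lceil\varepsilon^{-2}\rceil;\qquad\qquad \text{(b)}\quad \Gamma=G\sqrt{2\ell},\ \ M=T^7 .$$

## 3. A design certified by sampling

Fix a target $x\in\operatorname{conv}\mathcal A$ and a matrix $\Sigma$ with
$$T^{-2}I\preceq\Sigma\preceq2T^3I.\tag{1}$$
For a number $L>0$ and a finitely supported distribution $p\ge\gamma p_0$ on $\mathcal A$, define
$$Q=\mathbb E_{a\sim p}[aa^\top],\qquad W=L\Sigma^{-1}+xx^\top,\qquad J=\operatorname{tr}(WQ^{-1}).$$
Since $\mathbf 1^\top Q\mathbf 1=1=\langle\mathbf 1,x\rangle$, Cauchy–Schwarz gives $x^\top Q^{-1}x\ge1$. Hence $J>1$, and we may define
$$s=\frac1{\sqrt{(1+3\gamma)J}},\qquad \kappa=1-s^2,\qquad D=s^2Q^{-1},\qquad b=\frac{s}{\sqrt\kappa}\,(\mathbf 1-Dx).\tag{2}$$
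Both $s$ and $\kappa$ lie in $(0,1)$. Since $Q\succeq(\gamma/n)I$, we have
$$D\preceq Q^{-1}\preceq T^2I.\tag{3}$$
In the algorithm, $D$ will bound the variance of the reward estimator, $b$ will be the bonus, and $O(\sqrt\kappa)$ will be the cost of a round.

Call an action $a$ **covered** if
$$L\|Da\|_{\Sigma^{-1}}^2+\langle x,Da\rangle^2\le s^2.\tag{4}$$
Equivalently, $a^\top Q^{-1}WQ^{-1}a\le(1+3\gamma)J$.

**Lemma 2.** Let $r$ satisfy $|\langle r,a\rangle|\le1$ on $\mathcal A$.

1. $\operatorname{tr}(\Sigma^{-1}D)\le1/L$ and $0\le\langle b,x\rangle\le s\sqrt\kappa$.
2. Each $v\in\{b,\ s\mathbf 1,\ sr\}$ satisfies $vv^\top\preceq D$.
3. $\big|s^2\langle r,x\rangle-\mathbb E_{a\sim p}\langle r,a\rangle\big|\le\sqrt\kappa$.
4. If $a$ is covered, then $\langle b,a\rangle\ge\sqrt L\,\|Da\|_{\Sigma^{-1}}$.
5. If $\mathsf O(Dx)$ is covered, then $\kappa\le6\gamma+2L\operatorname{tr}(\Sigma^{-1}D)$.

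*Proof.* By definition,
$$L\operatorname{tr}(\Sigma^{-1}D)+x^\top Dx=s^2J=\frac1{1+3\gamma}.\tag{5}$$
Together with $x^\top Q^{-1}x\ge1$, this gives $s^2\le x^\top Dx\le1$. Part 1 follows.

For part 2, the inequality $vv^\top\preceq D$ is equivalent to $v^\top Qv\le s^2$. This is clear for $s\mathbf 1$ and $sr$. For $b$, use $QD=s^2I$ to get
$$b^\top Qb=\frac{s^2}{\kappa}\big(1-2s^2+s^2x^\top Dx\big)\le s^2 .$$

For part 3, note that $\mathbb E_p[a]=Q\mathbf 1$. The quantity in question is therefore
$$|\langle r,Q(Dx-\mathbf 1)\rangle|\le\frac{\sqrt\kappa}{s}\|r\|_Q\|b\|_Q\le\sqrt\kappa .$$

For part 4, Cauchy–Schwarz, $\kappa+s^2=1$ and (4) give
$$\sqrt\kappa\,\sqrt L\,\|Da\|_{\Sigma^{-1}}+s\langle x,Da\rangle\le s .$$
This rearranges to the claim.

For part 5, (4) gives $x^\top Dx\le\langle Dx,\mathsf O(Dx)\rangle\le s$. By (5), $1-s\le3\gamma+L\operatorname{tr}(\Sigma^{-1}D)$. Finally, $\kappa\le2(1-s)$. ∎

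The following procedure searches for uncovered actions by sampling.

> **Design$(x,\Sigma)$.** Start with $p=p_0$ and $L=\Gamma^2\ell$. Put $\nu=T^{-5}$. Repeat:
>
> 1. Compute the quantities in (2). Draw fresh independent $U_1,\dots,U_M\sim\mathcal N(0,\Sigma)$, and set $w_j=\Gamma D\Sigma^{-1}U_j-b$.
> 2. If some $a\in\operatorname{supp}p\cup\{\mathsf O(Dx),\mathsf O(w_1),\dots,\mathsf O(w_M)\}$ is uncovered, choose one and set
> $$p\leftarrow\frac{p+\nu\big((1-\gamma)\,\mathrm{pt}_a+\gamma p_0\big)}{1+\nu},$$
> where $\mathrm{pt}_a$ is the point mass at $a$.
> 3. Otherwise, if $h(w_j)>0$ for some $j$ and $L<4\Gamma^2(n+4\ell)$, double $L$.
> 4. Otherwise, return $p$, $L$ and the quantities in (2).

The invariant $p\ge\gamma p_0$ is preserved. In every output, $\mathsf O(Dx)$ and all actions in $\operatorname{supp}p$ are covered.

Call an output **good** if $L\le L_*:=8\Gamma^2(k+4\ell)$ and
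$$\Pr_{U\sim\mathcal N(0,\Sigma)}\big[h(GD\Sigma^{-1}U-b)>0\big]\le\varepsilon.\tag{6}$$

**Lemma 3.** Design always stops within $T^7$ iterations. Its output is good with probability at least $1-2T^7\varepsilon$.

*Proof.* **Termination.** After step 2, the new moment matrix satisfies
$$Q'\succeq\frac{Q+\nu(1-\gamma)aa^\top}{1+\nu}.$$
By (3), $\nu\,a^\top Q^{-1}a\le4T^{-2}\le\gamma/25$. Since $a$ is uncovered, the Sherman–Morrison formula gives
$$J'\le(1+\nu)J\Big(1-\nu\,\frac{(1-\gamma)(1+3\gamma)}{1+\gamma/25}\Big)\le(1+\nu)\big(1-\nu(1+\gamma)\big)J\le(1-T^{-6})J .$$

We always have $L\le8\Gamma^2(n+4\ell)=O(T^2)$. So step 3 occurs $O(\ln T)$ times, and each occurrence at most doubles $J$. Initially $J=n\operatorname{tr}W\le2LT^4$, and $J>1$ throughout. The number of iterations is therefore $O(T^6\ln T)$, which is at most $T^7$.

**Goodness.** Condition on the state at the start of an iteration. We bound the probabilities of two events.

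*Event $E_1$: $L\ge4\Gamma^2(k+4\ell)$, and $\langle w_j,a\rangle>0$ for some $j$ and some covered $a$.*

Write $U_j=\Sigma^{1/2}g_j$ with $g_j$ standard Gaussian, and let $u_a$ be the unit vector along $\Sigma^{-1/2}Da$. For covered $a$, Lemma 2(4) shows that $\langle w_j,a\rangle>0$ implies $\langle u_a,g_j\rangle>\sqrt L/\Gamma$.

For fixed $j$, a union bound over actions bounds the probability of this by $Ne^{-L/(2\Gamma^2)}$. The event also implies $\|g_j\|^2>L/\Gamma^2$. That has probability at most $2^{n/2}e^{-L/(4\Gamma^2)}$, because $\mathbb Ee^{\|g_j\|^2/4}=2^{n/2}$. The smaller of the two bounds is at most $e^{k-L/(4\Gamma^2)}\le\varepsilon^4$. Hence $\Pr[E_1]\le M\varepsilon^4\le\varepsilon$.

*Event $E_2$: (6) fails, but $h(w_j)\le0$ for all $j$.*

In version (a), $\Pr[E_2]\le(1-\varepsilon)^M\le\varepsilon$.

In version (b), consider the closed convex set
$$S=\{g: h(\Gamma D\Sigma^{-1/2}g-b)\le0\}.$$
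We claim that (6) holds whenever $S$ has standard Gaussian measure at least $0.9$. Let $\Phi$ be the standard normal distribution function. Since $0.9>\Phi(1)$, the set $S$ contains the unit ball $\mathbb B$: otherwise it would lie in a half-space of measure at most $\Phi(1)$. For $\lambda=\sqrt{2\ell}$, convexity then gives $\lambda S\supseteq S+(\lambda-1)\mathbb B$.

Gaussian isoperimetry [6] states that the $\rho$-neighborhood of a set of measure at least $\Phi(z)$ has measure at least $\Phi(z+\rho)$. So $\lambda S$ has measure at least $\Phi(\lambda)\ge1-\varepsilon$. As $\Gamma/\lambda=G$, this is (6), proving the claim. It follows that $\Pr[E_2]\le0.9^M\le\varepsilon$.

Now suppose neither event occurs in any iteration. When step 3 is reached, every $\mathsf O(w_j)$ is covered, so $h(w_j)>0$ is possible only if $L<4\Gamma^2(k+4\ell)$. Therefore $L$ never exceeds $L_*$, and the procedure returns only when all $h(w_j)\le0$. Since $E_2$ does not occur, (6) holds. A union bound over the iterations completes the proof. ∎

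## 4. The bonus absorbs the estimation noise

Define
$$f(u)=\max\{h(u),0\},\qquad F(u,\Sigma)=\mathbb E_{U\sim\mathcal N(0,\Sigma)}f(u+U).$$
The function $f$ is the support function of $\mathcal A\cup\{0\}$. It is convex, subadditive and $2\sqrt n$-Lipschitz. Wherever it is differentiable, $\langle\nabla f(u),v\rangle\le f(v)$ for all $v$. The function $F(\cdot,\Sigma)$ is smooth and convex. By Jensen's inequality, $F\ge f$, and $F$ is nondecreasing in $\Sigma$ in the semidefinite order.

Fix an output of Design$(x,\Sigma)$. Call a random vector $v$ **small** if
$$\|v\|_{\Sigma^{-1}}\le L^{-1/2}\ \text{ almost surely},\qquad \mathbb E[vv^\top]\preceq D .$$
By Lemma 2(1,2), the vectors $b$, $s\mathbf 1$ and $sr$ are small. Multiplying a small vector by any random scalar in $[-1,1]$ keeps it small.

**Lemma 4.** Suppose the output is good, and let $\Delta$ be a sum of at most nine small vectors, not necessarily independent. Then for every $w\in\mathbb R^n$,
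$$\mathbb E\,F(w+\Delta-b,\ \Sigma+D)\le F(w,\Sigma)+\langle\nabla F(w,\Sigma),\ \mathbb E\Delta+b\rangle+3T^2\sqrt\varepsilon .$$

The design does not depend on $w$. This will let us apply the lemma to the accumulated estimation error, which the learner does not know.

*Proof.* Let $U\sim\mathcal N(0,\Sigma)$ and $V=GD\Sigma^{-1}U$.

**Step 1: the certificate in expectation.** By (3), Lemma 2(1) and $L\ge G^2$,
$$\mathbb E\|V\|^2=G^2\operatorname{tr}(D\Sigma^{-1}D)\le G^2T^2/L\le T^2 .$$
Also $\|b\|\le T$, by Lemma 2(2) and (3). Cauchy–Schwarz and (6) give
$$\mathbb Ef(V-b)\le\sqrt\varepsilon\cdot2\sqrt n\cdot\sqrt2\,T\le T^2\sqrt\varepsilon.\tag{7}$$

**Step 2: growing the covariance.** The Gaussian vector $U+V$ has covariance
$$\Sigma+2GD+G^2D\Sigma^{-1}D\succeq\Sigma+D.$$
Monotonicity in the covariance, subadditivity and (7) give, for every $u$,
$$F(u-b,\Sigma+D)\le\mathbb Ef(u+U+V-b)\le F(u,\Sigma)+T^2\sqrt\varepsilon.\tag{8}$$

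**Step 3: the Hessian.** Write $F(\cdot)$ for $F(\cdot,\Sigma)$, and let $H=\nabla^2F(w)\succeq0$. Gaussian integration by parts gives $H=\mathbb E[\nabla f(w+U)(\Sigma^{-1}U)^\top]$. Therefore
$$G\operatorname{tr}(HD)-\langle\nabla F(w),b\rangle=\mathbb E\langle\nabla f(w+U),V-b\rangle\le\mathbb Ef(V-b)\le T^2\sqrt\varepsilon.\tag{9}$$

**Step 4: a Taylor bound.** Put $\sigma=(2\ell)^{-1/2}$ and fix a nonzero value of $\Delta$. Since $L\ge G^2\ell$,
$$\tau:=\|\Delta\|_{\Sigma^{-1}}\le9/\sqrt L\le\sigma\le1.$$
Let $v=\Delta/\tau$. We can write $U=gv+U'$, where $g$ is a standard normal variable independent of $U'$.

The function $\psi(z)=\mathbb Ef(w+U'+zv)$ is convex. By (1), its Lipschitz constant is at most $2\sqrt n\|v\|\le3T^2$. Its distributional second derivative $\psi''$ is thus a nonnegative measure of mass at most $6T^2$.

Let $\varphi$ be the standard normal density, and set $\Psi(z)=F(w+zv)=\mathbb E\psi(g+z)$. Then
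$$\Psi''(z)=\int\varphi(u-z)\,\psi''(du).$$
For $0\le z\le\sigma$ and all real $u$, we have
$$\varphi(u-z)\le e\,\varphi(u)+e\,\varphi(1/\sigma).$$
Indeed, if $|u|\le1/\sigma$, then $\varphi(u-z)\le e^{uz}\varphi(u)\le e\varphi(u)$. Otherwise $\varphi(u-z)\le\varphi(1/\sigma-\sigma)\le e\varphi(1/\sigma)$.

Since $\varphi(1/\sigma)=\varepsilon/\sqrt{2\pi}$, it follows that $\Psi''(z)\le e\Psi''(0)+8T^2\varepsilon$ on $[0,\tau]$. Taylor's theorem now gives
$$F(w+\Delta)\le F(w)+\langle\nabla F(w),\Delta\rangle+\tfrac e2\,\Delta^\top H\Delta+4T^2\varepsilon.\tag{10}$$

**Conclusion.** Cauchy–Schwarz gives $\mathbb E[\Delta\Delta^\top]\preceq81D$, and $81e/2\le G$. Apply (8) with $u=w+\Delta$, take expectations in (10), and use (9). The total error is at most $2T^2\sqrt\varepsilon+4T^2\varepsilon\le3T^2\sqrt\varepsilon$. ∎

## 5. The algorithm and its analysis

> **Algorithm.** Play proceeds in epochs. At the start of an epoch, set $\theta=-2\ell\,\mathbf 1$ and $\Sigma=T^{-2}I$. In each round:
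>
> 1. Draw fresh independent $U_1,\dots,U_M\sim\mathcal N(0,\Sigma)$. Let $x$ be the average of $\mathsf O(\theta+U_j)$ over those $j$ with $h(\theta+U_j)>0$. If there are none, let $x=e_1$.
> 2. Run Design$(x,\Sigma)$ to obtain $p,D,b$.
> 3. Play $a\sim p$ and observe $y$. Put $\hat r=yDa$ and $\mu=\langle\hat r+4b,x\rangle$.
> 4. Update $\theta\leftarrow\theta+\hat r+2b-\mu\mathbf 1$ and $\Sigma\leftarrow\Sigma+D$.
> 5. If $h(\theta)>1$, *restart*, that is, begin a new epoch.

Condition (1) always holds, by (3). By Lemma 3, the running time is $\mathrm{poly}(d,T,M)$, as Theorem 1 requires. Also by Lemma 3, all $T$ designs are good except with probability $2T^8\varepsilon\le2\delta/T^2$.

For the analysis, define a vector $Z$ that equals $-2\ell\,\mathbf 1$ at the start of each epoch and is updated by
$$Z\leftarrow Z+s^2r-\hat r-2b .$$
With the sum taken over the completed rounds of the current epoch,
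$$\theta+Z=-4\ell\,\mathbf 1+\sum_t(s_t^2r_t-\mu_t\mathbf 1).\tag{11}$$

**Lemma 5.** Condition on the history at the start of an epoch.

1. The probability that all its designs are good and $h(Z)>1$ at some time in the epoch is at most $4\delta/T^2$.
2. The probability that all its designs are good and it ends in a restart is at most $4\delta/T^2+20T^{5/2}/\sqrt M$.

*Proof.* **Initial potential.** If $U=g/T$ with $g$ standard Gaussian, then
$$h(U)\le2\|g\|/\sqrt n\le4+\|g\|^2/(4n).$$
Using $\max\{z,0\}\le e^z$, we get
$$F(-2\ell\,\mathbf 1,T^{-2}I)\le e^{4-2\ell}\big(1-\tfrac1{2n}\big)^{-n/2}\le e^5\varepsilon^2\le\varepsilon .$$

**The estimator.** In a given round, condition on everything before the draw of $a$, including $r$. Then
$$\mathbb E\hat r=DQr=s^2r,\qquad \mathbb E[\hat r\hat r^\top]\preceq DQD=s^2D\preceq D .$$
The played action is covered. By (4), $\hat r$ is therefore small and $|\langle\hat r,x\rangle|\le s$. With Lemma 2(1), this also gives $|\mu|\le5s$.

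**Part 1.** The update of $Z$ is $Z\leftarrow Z+\Delta-b$ with $\Delta=s^2r-\hat r-b$. This $\Delta$ is a sum of three small vectors, and $\mathbb E\Delta+b=0$. If the design is good, Lemma 4 shows that $F(Z,\Sigma)$ increases in conditional expectation by at most $\eta=3T^2\sqrt\varepsilon$.

Let $X_i$ be the value of $F(Z,\Sigma)$ after the $i$th update of the epoch, multiplied by the indicator that its first $i$ designs were good. Freeze $X_i$ when the epoch ends. Then $X_i+(T-i)\eta$, for $0\le i\le T$, is a nonnegative supermartingale. Its maximal inequality gives
$$\Pr\big[\max_iX_i\ge1\big]\le\varepsilon+T\eta\le4T^3\sqrt\varepsilon=4\delta/T^2 .$$
Part 1 follows because $h\le F$.

**Part 2.** The update of $\theta$ is $\theta\leftarrow\theta+\Delta-b$ with $\Delta=\hat r+3b-\mu\mathbf 1$. Since $|\mu|\le5s$, this $\Delta$ is a sum of nine small vectors. The choice of $\mu$ gives $\langle x,\Delta+b\rangle=0$.

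Using the samples from step 1 of the round, define
$$\bar z=\frac1M\sum_{j:\,h(\theta+U_j)>0}\mathsf O(\theta+U_j).$$
Almost surely, $\bar z=\frac1M\sum_j\nabla f(\theta+U_j)$. Hence
$$\mathbb E\|\bar z-\nabla F(\theta,\Sigma)\|\le2\sqrt{n/M}.$$

The vector $\bar z$ is a scalar multiple of $x$, so it is orthogonal to $\mathbb E\Delta+b$. By (3), the mean of a small vector has norm at most $T$, so $\|\mathbb E\Delta+b\|\le10T$. Consequently,
$$\langle\nabla F(\theta,\Sigma),\mathbb E\Delta+b\rangle\le10T\,\|\nabla F(\theta,\Sigma)-\bar z\| .$$
Now repeat the supermartingale argument for $F(\theta,\Sigma)$, with $\eta+20T^{3/2}/\sqrt M$ in place of $\eta$. A restart requires $F(\theta,\Sigma)\ge h(\theta)>1$, which proves part 2. ∎

### Proof of Theorem 1

**The good event.** Let $m$ be the number of epochs. In version (a), the bound in Lemma 5(2) is at most $5\delta/T^2$. In version (b), it is at most $1/e$, so the probability that all designs are good and there are at least $\lceil\ell\rceil$ restarts is at most $\varepsilon$.

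Apply Lemma 5(1) to each of the at most $T$ epochs. With probability at least $1-\delta/2$, all of the following hold:

- every design is good;
- $h(Z)\le1$ at all times;
- $m=1$ in version (a), and $m\le\lceil\ell\rceil$ in version (b).

**Decomposition.** For every $a^*\in\mathcal A$, the definition of $\mu_t$ gives
$$\langle r_t,a^*-a_t\rangle=\underbrace{s_t^2\langle r_t,a^*\rangle-\mu_t}_{\mathrm I_t}\;+\;\underbrace{\kappa_t\langle r_t,a^*\rangle+4\langle b_t,x_t\rangle}_{\mathrm{II}_t}\;+\;\underbrace{\langle\hat r_t,x_t\rangle-\langle r_t,a_t\rangle}_{\mathrm{III}_t}.$$

On the good event, $h(\theta)\le1$ and $h(Z)\le1$ just before the last round of each epoch. By (11), the earlier rounds of that epoch contribute at most $2+4\ell$ to $\sum_t\mathrm I_t$. The last round contributes at most $6$. Thus, simultaneously for all $a^*$,
$$\sum_t\mathrm I_t\le m(8+4\ell).$$

Lemma 2(1) gives $\mathrm{II}_t\le5\sqrt{\kappa_t}$.

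The term $\mathrm{III}_t$ does not depend on $a^*$ and lies in $[-2,2]$. By Lemma 2(3), its conditional mean is at most $\sqrt{\kappa_t}$. The Azuma–Hoeffding inequality gives, except with probability $\varepsilon$,
$$\sum_t\mathrm{III}_t\le\sum_t\sqrt{\kappa_t}+\sqrt{8T\ell}.$$

Hence, with probability at least $1-\delta$, the good event holds and
$$\mathrm{Reg}_T\le6\sqrt{T\textstyle\sum_t\kappa_t}+m(8+4\ell)+\sqrt{8T\ell}.\tag{12}$$

**The sum of the $\kappa_t$.** Let $u_t=\operatorname{tr}(\Sigma_t^{-1}D_t)$, which lies in $[0,1]$. Then
$$\frac{\det(\Sigma_t+D_t)}{\det\Sigma_t}\ge1+u_t\ge e^{u_t/2}.$$
By (1), the $u_t$ in one epoch sum to at most $2n\ln(2T^5)\le12n\ln T$. Lemma 2(5) and $L_t\le L_*$ give
$$\sum_t\kappa_t\le6+24\,m\,L_*\,n\ln T .$$

In version (a), $mL_*=O(k+\ell)$. In version (b), $mL_*=O(\ell^2(k+\ell))$. Substitute these into (12), and use $\ell\le\sqrt{10T\ell}$ for the middle term. The resulting bounds are $O(B)$ and $O(B\ell)$, respectively. ∎

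## 6. Consequence for games

**Corollary 6.** Consider a game with $P$ players. Player $i$ has a compact action set $\mathcal A_i\subset\mathbb R^{d_i}$ with a linear optimization oracle. Her payoff lies in $[-1,1]$ and is linear in her own action when the others' actions are fixed. Suppose each player sees only her own realized payoff and independently runs version (b) with failure probability $\delta/P$. After
$$T=\widetilde O\Big(\alpha^{-2}\max_i\,d_i\big(1+\min\{d_i,\ln|\mathcal A_i|\}\big)\Big)$$
rounds, the empirical distribution of play is an $\alpha$-coarse correlated equilibrium with probability at least $1-\delta$. Here $\widetilde O$ hides factors polylogarithmic in $P$, $\max_i d_i$, $1/\alpha$ and $1/\delta$.

*Proof.* For each player, the others form an adaptive adversary. Under the empirical distribution, her largest gain from deviating to a fixed action equals $\mathrm{Reg}_T/T$. Apply Theorem 1(b) and a union bound. ∎

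This covers every linear hypergraph game of [5] whose action sets admit efficient linear optimization. The players need neither a Gibbs sampler nor any observation of their opponents.
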